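\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vA}{\mathcal{A}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\vR}{\mathcal{R}}
\newcommand{\vU}{\mathcal{U}}
\newcommand{\vX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{\sc Polynomial Spectral Gaps and their Application to the Pointwise Stabilization of Plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

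\begin{document}
\maketitle

\begin{abstract}
We prove that consecutive eigenvalues of the Laplacian differ by at least a negative power of their index, for almost every Euclidean domain of class $C^k$ $(k\ge2)$ and for almost every $C^k$ density $(k\ge1)$ on a compact manifold. This is a quantitative form of generic simplicity, valid in every dimension. On surfaces with boundary, we obtain a lower bound of the same kind for the values of the eigenfunctions at a prescribed point. It follows that a single damper, placed at any given interior point, stabilizes a hinged plate at a polynomial rate for almost every $C^k$ metric in a conformal class. The same is true of a membrane damped along any given arc.
\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: 93D15 (35P15, 35B40, 58J50, 74K20)}}
{\let\thefootnote\relax\footnotetext{Key Words: pointwise damping, plate equation, eigenvalue spacing, prevalence, stabilization}}

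\tableofcontents

\section{Introduction}

This paper deals with lower bounds for the eigenvalue spacings and for the point values of the eigenfunctions of the Laplacian. Our aim is a decay rate for two-dimensional structures which are damped at one point only.

Let $(\lambda_n^2,\phi_n)_{n\ge1}$ be the Dirichlet eigenvalues and normalized eigenfunctions of a compact manifold with boundary, and let $a$ be an interior point. The question is whether there exist $c,N>0$ such that
\begin{align}
\label{gap}
\forall n\ge1,\quad &\lambda_{n+1}^2-\lambda_n^2\ge cn^{-N},\\
\label{value}
\forall n\ge1,\quad &|\phi_n(a)|\ge cn^{-N}.
\end{align}
On the interval $(0,1)$ the answer is classical. Since $\lambda_n=n\pi$ and $\phi_n(a)=\sqrt2\sin(n\pi a)$, inequality \eqref{gap} is trivial, and \eqref{value} is a Diophantine condition which holds for almost every $a$.

To see what this has to do with stabilization, consider the string with fixed ends
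\begin{equation}
\label{string}
u_{tt}-u_{xx}+u_t(t,a)\delta_a=0,\qquad x\in(0,1).
\end{equation}
Jaffard, Tucsnak and Zuazua \cite{JTZ} proved that its regular solutions decay polynomially for almost every $a$, and Ammari and Tucsnak \cite{AT1} treated beams. B\'egout and Soria \cite{BS} obtained an explicit rate at every irrational point. In these works, the uniform gap between the frequencies gives a weak observability inequality through Ingham's theorem, and interpolation turns it into a decay rate.

In dimension two, the natural counterpart of \eqref{string} is a plate, since the Dirac mass belongs to $H^{-2}$ but not to $H^{-1}$. Let $(M,g)$ be a compact surface with boundary, for instance a smooth planar domain, and let $\rho$ be a positive function on $M$. The hinged plate with metric $\rho g$ and with a damper at $a$ is described by
\begin{equation}
\label{plate}
\left\{
\begin{aligned}
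&\rho u_{tt}+\Delta(\rho^{-1}\Delta u)+u_t(t,a)\delta_a=0&&\text{in }(0,\infty)\times M,\\
&u=\Delta u=0&&\text{on }(0,\infty)\times\partial M,\\
&u(0)=u^0,\quad u_t(0)=u^1.
\end{aligned}
\right.
\end{equation}
Its energy $E(t)=\frac12\int_M(\rho|u_t|^2+\rho^{-1}|\Delta u|^2)$ satisfies $E'(t)=-|u_t(t,a)|^2$. Two neighboring modes can always be combined so as to vanish at $a$, and the damper then needs a long time to detect them. In fact, the energy of regular solutions decays at a polynomial rate if and only if both \eqref{gap} and \eqref{value} hold (Proposition~\ref{abstract}). But there is no longer any formula for $\lambda_n$ or $\phi_n$, and a uniform gap cannot be expected.

We show that \eqref{gap} and \eqref{value} are nevertheless the rule. Inequality \eqref{gap} holds in every dimension, for almost every density and for almost every Euclidean domain of finite smoothness. Inequality \eqref{value} holds on surfaces, at any prescribed point, for almost every density. Hence, \emph{whatever the surface $M$, the interior point $a$ and the integer $k\ge1$, for almost every positive $\rho\in C^k(M)$ there exist $C,\alpha>0$ such that}
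\begin{equation}
\label{decay}
\forall t\ge0,\quad E(t)\le\frac{C}{(1+t)^\alpha}\|(u^0,u^1)\|_{D(\vA)}^2,
\end{equation}
where $\vA$ is the generator of \eqref{plate}. ``Almost every'' is meant in the sense of prevalence \cite{HSY}. No assumption is made on the geodesics.

Qualitative versions of \eqref{gap} have been known for a long time. The spectrum is simple for a residual set of domains (Micheletti \cite{Mic}) and of coefficients (Uhlenbeck \cite{Uh}); see \cite{FHL} for recent work in this direction. Ortega and Zuazua \cite{OZ} applied generic simplicity to the stabilization of plates. For membranes damped on a curve, generic convergence to zero is proved in \cite{JTZ}. These arguments give no rate. Lower bounds for all the spacings are known when the spectrum is explicit, as for rectangles \cite{BBRR}, but we know of no such result for generic domains or coefficients. For eigenfunctions, the lower bounds valid in a general geometry are exponentially small \cite{DF,LM}. Accordingly, the general decay rate is logarithmic even if the damping acts on an open set \cite{Le,LZ}. To our knowledge, no decay rate for \eqref{plate} was available outside explicitly solvable geometries.

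Our proof of \eqref{gap} borrows from random Schr\"odinger operators. Minami's estimate \cite{Min} bounds the probability of two close eigenvalues under independent perturbations of rank one, and we use the proof of Combes, Germinet and Klein \cite{CGK}. On a lattice, Chulaevsky \cite{Ch} applied it to one scale of a multiscale expansion, as we shall do. Perturbations of a differential operator have infinite rank, which is a well-known obstacle; see Dietlein and Elgart \cite{DE}. We avoid it by using bumps much narrower than the wavelength. On a cluster of eigenvalues, such bumps have rank one up to a harmless error.

The proof of \eqref{value} has two parts. First we show that, almost surely, the Green function at the energy $\lambda_n^2$ is very small between two places where $\phi_n$ has very different sizes. This is a quantitative relative of a theorem of Jak\v si\'c and Last \cite{JL} for the Anderson model. The second part is deterministic. If $\phi_n$ had many different orders of magnitude, each of them would be attained along a curve of macroscopic size, and solutions of the Helmholtz equation could be prescribed independently near these curves. Each curve carries at least $c\lambda_n$ degrees of freedom, while only $C\lambda_n$ are available in total.

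Two limitations should be stated. The exponent $\alpha$ in \eqref{decay} is not explicit. Moreover, if only the shape of a homogeneous plate may vary, we prove \eqref{gap} but not \eqref{value}, and the rate we obtain is logarithmic.

Section~\ref{sec2} contains the two spectral inequalities (Theorems~\ref{thmgap} and~\ref{thmvalue}). Section~\ref{sec3} discusses their hypotheses. Section~\ref{sec4} proves \eqref{decay}, and Section~\ref{sec5} treats damping measures, membranes and homogeneous plates.

As for notation, $C,c$ are positive constants and $\theta\in(0,1)$ is an exponent, all of which may change from line to line. A norm without subscript is an $L^2$ norm. Functions are real-valued in Section~\ref{sec2}.

\section{Two spectral inequalities}
\label{sec2}

\subsection{Statements}

We consider two families of eigenvalue problems. Each is indexed by an open subset $\vU$ of a Banach space $\vX$.
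\begin{itemize}
\item[(D)] \emph{Densities.} $M$ is a smooth compact connected Riemannian manifold of dimension $d\ge1$, with or without boundary, $k\ge1$, and $\vU$ is the set of positive functions in $\vX=C^k(M)$. For $\rho\in\vU$, we solve
$$-\Delta\phi_n=\lambda_n^2\rho\phi_n,\qquad\phi_n|_{\partial M}=0,\qquad\int_M\rho\phi_n\phi_j=\delta_{nj}.$$
\item[(S)] \emph{Shapes.} $\Omega\subset\R^d$ is a smooth bounded domain, $d\ge2$, $k\ge2$, and $\vU$ is the set of embeddings in $\vX=C^k(\overline\Omega;\R^d)$. For $\Theta\in\vU$, we solve the same problem on $\Theta(\Omega)$, with $\rho=1$.
\end{itemize}
The integer $k$ is finite. The numbers $0\le\lambda_1<\lambda_2\le\dots$ are repeated according to multiplicity.

\begin{defi}[\cite{HSY}]
A property holds for \emph{almost every} element of $\vU$ if it holds outside a Borel set $\mathcal Z\subset\vU$ for which there is a compactly supported $\vX$-valued random variable $\xi$ with $\PP(p+\xi\in\mathcal Z)=0$ for every $p\in\vX$.
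\end{defi}

Such a property holds on a dense subset of $\vU$. In finite dimension, one recovers the usual meaning of ``almost every''.

\begin{thm}
\label{thmgap}
In both settings {\rm(D)} and {\rm(S)}, there is $N=N(d,k)$ with the following property. For almost every element of $\vU$, inequality \eqref{gap} holds for some $c>0$.
\end{thm}

\begin{thm}
\label{thmvalue}
In the setting {\rm(D)}, assume that $d=2$ and $\partial M\neq\emptyset$, and let $a$ be an interior point. For almost every $\rho\in\vU$, inequality \eqref{value} holds for some $c,N>0$.
\end{thm}

The same variable $\xi$ is used throughout the paper. Let $Y=M$ in case (D) and $Y=\partial\Omega$ in case (S). For each small dyadic number $h$, let $Y_h$ be a maximal $h$-separated subset of $Y$. For $y\in Y_h$, choose a smooth function $\psi_{h,y}\ge0$ on $M$ or $\overline\Omega$, supported in $B(y,h)$, with
$$\int_Y\psi_{h,y}=1,\qquad\|\psi_{h,y}\|_{C^j}\le Ch^{-j-\dim Y}\quad(0\le j\le k).$$
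We set
\begin{equation}
\label{xi}
\xi=\sum_h\sum_{y\in Y_h}h^K\omega_{h,y}\psi_{h,y},\qquad K=k+4d.
\end{equation}
The $\omega_{h,y}$ are independent, and uniformly distributed in $[0,1]$ in case (D) and in $[0,1]^d$ in case (S).

The terms with $h\le h_0$ contribute $O(h_0)$ to the $C^k$ norm of $\xi$. So, if $p+\xi\in\vU$, there is $h_0$ such that $p+\xi$ remains in $\vU$ for all values of the variables with $h\le h_0$. For given $h_0$, this event depends only on the other variables. By Fubini's theorem, we may freeze these and assume from now on that \emph{$p+\xi$ ranges over a compact subset of $\vU$}. Elliptic estimates and the bounds $1+\lambda_n^2\asymp n^{2/d}$ and $\lambda_2\ge c$ are uniform on this set.

We shall use Rellich's identity: for a vector field $X$ and a function $W$ on $\R^d$,
\begin{multline}
\label{rellich}
\dv\big(2(X\cdot\nabla u)\nabla u+(Wu^2-|\nabla u|^2)X\big)=2(X\cdot\nabla u)(\Delta u+Wu)\\
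+2\nabla u\cdot(DX)\nabla u+(Wu^2-|\nabla u|^2)\dv X+u^2X\cdot\nabla W.
\end{multline}

\subsection{Separation of the eigenvalues}

The next lemma is Minami's estimate for vectors which need not be orthogonal. Its proof follows \cite{CGK}.

\begin{lem}
\label{minami}
Let $\Lambda\ge1$ and let $S$ be a symmetric operator on a Euclidean space of dimension at most $\Lambda$. Let $(e_i)$ be at most $\Lambda$ vectors such that $\Lambda^{-1}\le\sum e_i\otimes e_i\le\Lambda$, and let the $\omega_i$ be independent and uniform in $[0,1]$. For $0<\delta\le1$, the probability that $S_\omega=S+\sum\omega_ie_i\otimes e_i$ has two eigenvalues (counted with multiplicity) at distance at most $\delta$ does not exceed $4\Lambda^6\delta$.
\end{lem}

\begin{proof}
Let $S'$ be symmetric, $e\ne0$, $\operatorname{Im}z>0$ and $f_t(z)=\langle(S'+te\otimes e-z)^{-1}e,e\rangle$. Then $f_t=(t+1/f_0)^{-1}$, so $\int_\R\operatorname{Im}f_t(z)\,dt=\pi$. By Stieltjes inversion, $\int_\R\langle1_I(S'+te\otimes e)e,e\rangle\,dt=|I|$ for every interval $I$. Hence the mean of $\langle1_I(S_\omega)e_i,e_i\rangle$ with respect to $\omega_i$ alone is at most $|I|$.

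The number $N_I$ of eigenvalues of $S_\omega$ in $I$ satisfies $N_I\le\Lambda\sum_i\langle1_I(S_\omega)e_i,e_i\rangle$. Therefore $\EE N_I\le\Lambda^2|I|$. Let $N_I^i$ be the same number when $\omega_i$ is replaced by an independent copy. This is a perturbation of rank one, so $N_I-1\le N_I^i$. Since $N_I^i$ does not depend on $\omega_i$,
$$\EE\,N_I(N_I-1)\le\Lambda\sum_i\EE\big[\langle1_I(S_\omega)e_i,e_i\rangle N_I^i\big]\le\Lambda^4|I|^2.$$
The spectrum of $S_\omega$ lies in $\operatorname{spec}S+[0,\Lambda]$. So any two eigenvalues at distance at most $\delta$ belong to one of at most $2\Lambda^2/\delta$ fixed intervals of length $2\delta$. For each of these, $\PP(N_I\ge2)\le2\Lambda^4\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgap}]
Let $n\ge2$. In this proof, $x\preceq y$ and $x=\vO(y)$ both mean $|x|\le Cn^Ry$, with an exponent $R$ depending only on $d$. Put $\tau_j=(1+\lambda_j^2)^{-1}$. We shall prove that for dyadic $h\le h_0$,
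\begin{equation}
\label{smallgap}
\PP\big(\tau_n-\tau_{n+1}<h^{K+1}\big)\preceq h^{1/4}.
\end{equation}
This is enough. Letting $h\to0$ shows that the spectrum is almost surely simple. Taking $h\asymp n^{-4R-8}$, the Borel--Cantelli lemma and the inequality $\lambda_{n+1}^2-\lambda_n^2\ge\tau_n-\tau_{n+1}$ give \eqref{gap} with $N=(4R+8)(K+1)$.

In proving \eqref{smallgap}, we may suppose that $h\le cn^{-R'}$ for any fixed $c$ and $R'=R'(d)$, since otherwise there is nothing to prove. Set
$$\sigma=h^K,\qquad\eta=\sigma h^{-d},\qquad\gamma=\eta^{1/2}.$$
As $K\ge3d+2$, we have $\eta\gamma=\eta^2/\gamma\le\sigma h$. Let $Z$ be a maximal $r$-separated subset of $Y_h$, where $r\ge h$ is a number with $1\preceq r$, specified in Step~3. Thus $\#Z\preceq1$. We condition on all the variables except $\omega=(\omega_{h,y})_{y\in Z}$. Objects with no mention of $\omega$ refer to $\omega=0$.

\medskip\noindent{\bf Step 1. Reduction to a cluster.}
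Let $\mathfrak q(u)=\int|\nabla u|^2$ and $\mathfrak m(u)=\int\rho u^2$. Equip $H^1_0$ with the scalar product $\mathfrak q+\mathfrak m$. The operator $T$ which represents $\mathfrak m$ has the eigenvalues $\tau_j$.

In case (S), the perturbed domain is the image of the unperturbed one, $\Omega'=\Theta(\Omega)$, under $\mathrm{Id}+X$, where
$$X=\sigma\sum_{y\in Z}\omega_{h,y}\,\psi_{h,y}\circ\Theta^{-1},\qquad\|X\|_{C^1}\le C\eta.$$
We pull the perturbed forms back to $\Omega'$. In both cases, the perturbed forms are $\mathfrak q+\mathfrak q'$ and $\mathfrak m+\mathfrak m'$, where $\mathfrak q',\mathfrak m'$ are represented by operators $Q',M'$ of norm $O(\eta)$. The $\tau_j(\omega)$ are the eigenvalues of
\begin{equation}
\label{Tomega}
T_\omega=(I+Q'+M')^{-1/2}(T+M')(I+Q'+M')^{-1/2}=T+O(\eta).
\end{equation}

Let $J$ be the largest interval of indices containing $n$ in which consecutive $\tau_j$ differ by at most $\gamma$. If $n+1\notin J$, then $\tau_n(\omega)-\tau_{n+1}(\omega)\ge\gamma-C\eta\ge\sigma$ for all $\omega$, and we are done. So let $n+1\in J$. Since $\tau_j\asymp j^{-2/d}$ and $h$ is small, we have $\max J\le Cn$ and $\tau_j-\tau_n=\vO(\gamma)$ for $j\in J$.

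Let $F$ be the span of $(\phi_j)_{j\in J}$ and let $\Pi$ be the orthogonal projection onto $F$. Let $t$ be within $\gamma/2$ of the interval spanned by $(\tau_j)_{j\in J}$. The block of $T_\omega-t$ on $F^\perp$ has an inverse of norm $O(1/\gamma)$, and it has $\min J-1$ positive eigenvalues. Its Schur complement is $\Pi T_\omega|_F-t+O(\eta^2/\gamma)$. Counting positive eigenvalues, we see that \emph{the $\tau_j(\omega)$, $j\in J$, agree with the ordered eigenvalues of $\Pi T_\omega|_F$ up to $O(\sigma h)$.}

\medskip\noindent{\bf Step 2. The bumps have rank one on $F$.}
Write $\lambda=\lambda_n$ and $\tau=\tau_n$, and let $u$ be a unit vector of $F$. By $W^{2,p}$ regularity and the definition of $F$,
\begin{equation}
\label{onF}
\|u\|_{C^{1,1/2}}\preceq1,\qquad1\preceq\|u\|,\qquad\|\Delta u+\lambda^2\rho u\|\preceq\gamma.
\end{equation}
Expanding \eqref{Tomega} and using $Tu=\tau u+\vO(\gamma)$ and $1-\tau=\tau\lambda^2$, we get
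$$\langle(T_\omega-T)u,u\rangle=\tau(\lambda^2\mathfrak m'-\mathfrak q')(u)+\vO(\sigma h).$$
In case (D),
$$(\lambda^2\mathfrak m'-\mathfrak q')(u)=\lambda^2\sigma\sum_{y\in Z}\omega_{h,y}\int\psi_{h,y}u^2=\lambda^2\sigma\sum_{y\in Z}\omega_{h,y}u(y)^2+\vO(\sigma h).$$
In case (S), let $\nu$ be the outer normal to $\Omega'$ and let $\mathcal J\asymp1$ be the Jacobian of $\Theta|_{\partial\Omega}$. The change of variables, \eqref{rellich} with $W=\lambda^2$, and \eqref{onF} give
\begin{align*}
(\lambda^2\mathfrak m'-\mathfrak q')(u)&=\int_{\Omega'}\big[(\lambda^2u^2-|\nabla u|^2)\dv X+2\nabla u\cdot(DX)\nabla u\big]+\vO(\eta^2)\\
&=\int_{\partial\Omega'}(X\cdot\nu)(\partial_\nu u)^2+\vO(\eta\gamma)\\
&=\sigma\sum_{y\in Z}\mathcal J(y)\,\big(\omega_{h,y}\cdot\nu(\Theta(y))\big)\,\partial_\nu u(\Theta(y))^2+\vO(\sigma h^{1/2}).
\end{align*}
Denoting by $\omega_i$ the scalar components of $\omega$, we have in both cases
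\begin{equation}
\label{model}
\Pi T_\omega|_F=T|_F+\sigma\sum_i\pm\,\omega_i\,e_i\otimes e_i+\vO(\sigma h^{1/2}),
\end{equation}
where the signs and the vectors $e_i$ do not depend on $\omega$. The sum $\sum_i\langle e_i,u\rangle^2$ equals $\tau\lambda^2\sum_Zu(y)^2$ in case (D), and it is comparable to $\tau\sum_Z\partial_\nu u(\Theta(y))^2$ in case (S).

\medskip\noindent{\bf Step 3. Conclusion.}
In case (D), $1\preceq\max|u|$ by \eqref{onF}. In case (S), identity \eqref{rellich} with $X(x)=x$ gives
$$\int_{\partial\Omega'}(x\cdot\nu)(\partial_\nu u)^2=2\|\nabla u\|^2+\vO(\gamma),$$
so that $1\preceq\max|\partial_\nu u|$. The constants in these bounds and in \eqref{onF} depend neither on $Z$ nor on the conditioning. We may therefore fix $r$ in advance, with $1\preceq r$, so that half of the maximum is reached at a point of $Z$, or of $\Theta(Z)$.

The vectors $e_i$ now satisfy the hypothesis of Lemma~\ref{minami} with $\Lambda\preceq1$. A minus sign in \eqref{model} is removed by replacing $\omega_i$ with $1-\omega_i$ and changing the constant term. We divide \eqref{model} by $\sigma$ and apply the lemma with $\delta=h^{1/4}$. Outside an event of probability $\vO(h^{1/4})$, we obtain
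$$\tau_n(\omega)-\tau_{n+1}(\omega)\ge\sigma h^{1/4}-\vO(\sigma h^{1/2})\ge\sigma h.$$
This is \eqref{smallgap}.
\end{proof}

\subsection{The Helmholtz equation in a square}

The proof of Theorem~\ref{thmvalue} requires four deterministic lemmas. Let $\T=\R/20\mathbb Z$ and $Q_r=(-r,r)^2\subset\T^2$. We consider
\begin{equation}
\label{P}
P=\Delta+\kappa^2q,\qquad q\text{ Lipschitz on }\T^2,\qquad|q-1|+|\nabla q|\le\eps.
\end{equation}
Here $\eps$ is a small absolute constant, and $\kappa$ is large in terms of $\eps$. The constants $C,c$ of this subsection do not depend on $\eps$ or $\kappa$. A \emph{solution} is a function $u$ with $Pu=0$. We treat two cases together. In the \emph{interior case}, every function is called admissible. In the \emph{boundary case}, $q$ is even in $x_2$, and admissible means odd in $x_2$.

Let $(s,t)$ stand for $(x_1,x_2)$ or $(x_2,x_1)$. With $T[v]=v_s^2-v_t^2+\kappa^2qv^2$, we have
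\begin{equation}
\label{flux}
\partial_sT[v]+2\partial_t(v_sv_t)=2v_sPv+\kappa^2q_sv^2.
\end{equation}
If the frequencies of $v$ in $t$ are at most $0.9\kappa$, then
\begin{equation}
\label{positive}
\int_\T T[v]\,dt\asymp\int_\T(v_s^2+\kappa^2v^2)\,dt.
\end{equation}
Fix an even $\beta\in C_c^\infty(-0.9,0.9)$ equal to $1$ on $[-0.8,0.8]$. Let $\beta_t$ be the Fourier multiplier $\beta(-i\partial_t/\kappa)$; we write $\beta_1,\beta_2$ when $t=x_1,x_2$. Its convolution kernel has a first absolute moment $O(1/\kappa)$, so
\begin{equation}
\label{comm}
\|[P,\beta_t]\|_{L^2(dt)\to L^2(dt)}\le C\eps\kappa.
\end{equation}
In particular, $\beta_t$ is bounded for the norm $\vN(v)=\|v\|+\kappa^{-1}\|Pv\|$ on $H^2(\T^2)$. An integration by parts gives $\|\nabla v\|\le C\kappa\vN(v)$. By Plancherel's theorem,
\begin{equation}
\label{elliptic}
\|\Delta v\|\le C\|Pv\|\le C\kappa\vN(v)\quad\text{if all frequencies of $v$ have modulus at least }1.1\kappa.
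\end{equation}

The $L^\infty$ bound in our first lemma is a form of the spectral cluster estimate for Lipschitz coefficients \cite{Sm}.

\begin{lem}
\label{solve}
There is a linear operator $\vR$ on $L^2(Q_9)$, preserving admissibility, such that $P\vR f=f$ in $Q_9$ and
$$\kappa\|\vR f\|_{L^2(Q_8)}+\|\nabla\vR f\|_{L^2(Q_8)}+\kappa^{1/2}\|\vR f\|_{L^\infty(Q_8)}\le C\|f\|.$$
\end{lem}

\begin{proof}
Let $v\in C_c^\infty(Q_9)$. Identity \eqref{rellich} with $X(x)=x$ and $W=\kappa^2q$ gives $\kappa^2\|v\|^2\le C\|Pv\|\|\nabla v\|$, whence $\kappa\|v\|\le C\|Pv\|$. By the Riesz theorem, there is a unique $\vR f$ in the closure of $PC_c^\infty(Q_9)$ with $P\vR f=f$, and $\kappa\|\vR f\|\le C\|f\|$. Uniqueness shows that admissibility is preserved. If $\chi\in C_c^\infty(Q_9)$ equals $1$ on $Q_8$, Caccioppoli's inequality gives $\vN(\chi\vR f)\le C\|f\|/\kappa$. It remains to prove that $\|v\|_\infty\le C\kappa^{1/2}\vN(v)$ for $v\in H^2(\T^2)$.

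Write $v=\beta_2v+\beta_1(1-\beta_2)v+v^\sharp$. The frequencies of $v^\sharp$ have modulus at least $0.8\sqrt2\,\kappa$. So $\|v^\sharp\|_\infty\le C\kappa^{-1}\|\Delta v^\sharp\|\le C\vN(v)$, by the Cauchy--Schwarz inequality and \eqref{elliptic}. Each of the other two terms, say $w$, satisfies \eqref{positive} for one choice of $(s,t)$. By \eqref{flux}, the mean and the total variation of $s\mapsto\int T[w]\,dt$ are at most $C\kappa^2\vN(v)^2$. Thus $\sup_s\|w(s,\cdot)\|\le C\vN(v)$, and Bernstein's inequality in $t$ completes the proof.
\end{proof}

The second lemma says that, with polynomial accuracy, solutions have $O(\kappa)$ degrees of freedom.

\begin{lem}
\label{upper}
For each integer $N\ge1$ there is $C_N$ with the following property. Let $\kappa\ge C_N$, and let $\mathcal W$ be a vector space of solutions in $Q_4$ such that $\|u\|_{L^2(Q_4)}\le\kappa^N\|u\|_{L^2(Q_3)}$ for all $u\in\mathcal W$. Then $\dim\mathcal W\le C_N\kappa$.
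\end{lem}

\begin{proof}
Let $3\le r<r'\le4$, with $r'-r=1/(2N+1)$. Constants in this proof depend on $N$. Take $\chi\in C_c^\infty(Q_{r'})$ equal to $1$ near $\overline{Q_r}$. For a solution $u$, we have $\vN(\chi u)\le C\|u\|_{L^2(Q_{r'})}$. Write $\chi u=v^\flat+v^\sharp$, where
$$v^\flat=\beta\Big(\frac{-i\partial_1}{2\kappa}\Big)\beta\Big(\frac{-i\partial_2}{2\kappa}\Big)(\chi u).$$
The frequencies of $v^\sharp$ have modulus at least $1.6\kappa$, and $\vN(v^\sharp)\le C\vN(\chi u)$. The trace inequality and \eqref{elliptic} give
$$\int_{\partial Q_r}\big(|\nabla v^\sharp|^2+\kappa^2|v^\sharp|^2\big)\le C\kappa^{-1}\|\Delta v^\sharp\|^2\le C\kappa\|u\|_{L^2(Q_{r'})}^2.$$
Since $v^\flat$ is a trigonometric polynomial of degree $O(\kappa)$, the vanishing of $v^\flat$ and $\nabla v^\flat$ on $\partial Q_r$ amounts to $O(\kappa)$ linear conditions on $u$. When they hold, \eqref{rellich} on $Q_r$, with $X(x)=x$, yields
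$$\kappa^2\|u\|_{L^2(Q_r)}^2\le C\int_{\partial Q_r}\big(|\nabla u|^2+\kappa^2u^2\big)\le C\kappa\|u\|_{L^2(Q_{r'})}^2.$$
We repeat this $2N+1$ times. Under $O(\kappa)$ linear conditions, $\|u\|_{L^2(Q_3)}\le C\kappa^{-N-1/2}\|u\|_{L^2(Q_4)}$. For $u\in\mathcal W$ and $\kappa$ large, this forces $u=0$.
\end{proof}

In the other direction, a point carries one degree of freedom, and a curve carries a number of order $\kappa$.

\begin{lem}
\label{lower}
\begin{enumerate}
\item Let $x\in Q_1$, with $|x_2|\ge1/\kappa$ in the boundary case. There is an admissible solution $u$ in $Q_8$ with $u(x)=1$ and $\|u\|_{L^2(Q_8)}\le1$.
\item Let $\Gamma\subset\overline{Q_2}$ be a continuous path from $Q_1$ to $\partial Q_2$, and let $\Gamma^+$ be its $2/\kappa$-neighborhood. There is a space of admissible solutions in $Q_8$, of dimension at least $c\eps\kappa$, on which
$$\|u\|_{L^2(Q_8)}\le C\kappa^{1/2}\|u\|_{L^2(\Gamma^+)}.$$
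\end{enumerate}
\end{lem}

\begin{proof}
Let $p(t)$ be a trigonometric polynomial with $\|p\|=1$ and with frequencies at most $\delta\kappa$, where $\delta\le1/2$. Let $\Pi$ be the projection onto the frequencies in $t$ of modulus at most $0.9\kappa$. We solve the system of ordinary differential equations
$$w=\Pi w,\qquad\Pi Pw=0\qquad(|s|\le9),$$
with $(w,w_s)$ equal to $(p,0)$ or to $(0,\kappa p)$ on a line $s=s_0$. By \eqref{flux}, \eqref{positive} and Gronwall's lemma, $\kappa\|w\|+\|w_s\|\le C\kappa$ in $L^2(dt)$, uniformly in $s$. The same argument applies to $w_t$, which satisfies $\Pi Pw_t=-\kappa^2\Pi(q_tw)$, and gives $\|w_t\|\le C(\delta+\eps)\kappa$.

The function $v=\beta_tw$ has the same Cauchy data as $w$, and $Pv=[P,\beta_t]w$. By \eqref{comm}, for every $s$,
\begin{equation}
\label{beam}
\kappa\|v\|+\|v_s\|\le C\kappa,\qquad\|v_t\|\le C(\delta+\eps)\kappa,\qquad\|Pv\|\le C\eps\kappa.
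\end{equation}
Then $u=v-\vR Pv$ is a solution, which depends linearly on $p$. On $Q_8$,
\begin{equation}
\label{correction}
\kappa\|u-v\|+\|\nabla(u-v)\|+\kappa^{1/2}\|u-v\|_\infty\le C\eps\kappa.
\end{equation}

\noindent{\bf Proof of 1.} Take $(s,t)=(x_1,x_2)$, $\delta=1/2$, and the data $(p,0)$ on the vertical line through $x$. Let $p$ be the normalized reproducing kernel, at $x_2$, of the admissible trigonometric polynomials with frequencies at most $\kappa/2$. Then $u$ is admissible and $v(x)=p(x_2)\ge c\kappa^{1/2}$. In the boundary case, this is because $\sum_{1\le l\le5\kappa/\pi}\sin^2(\pi lx_2/10)\ge c\kappa$ when $1/\kappa\le|x_2|\le1$. For small $\eps$, \eqref{correction} gives $u(x)\ge c\kappa^{1/2}$, and we divide $u$ by $u(x)$.

\medskip\noindent{\bf Proof of 2.} Along $\Gamma$, one of the coordinates takes all the values in the closure of $I$, where $I=(1,2)$ or $I=(-2,-1)$. Call this coordinate $t$. Fix a nonzero $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le1$. We take $\delta=\eps$, an odd polynomial $p$, and the data $(0,\kappa p)$ on $s=0$. In the boundary case $u$ is then odd in $x_2$, whether $x_2=t$ or $x_2=s$.

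On the odd polynomials with frequencies at most $\eps\kappa$, the quadratic form $\int\zeta p^2$ has its eigenvalues in $[0,1]$. Their mean tends to $\frac1{20}\int\zeta$ as $\kappa\to\infty$. Hence $\int\zeta p^2\ge c\|p\|^2$ on a subspace of dimension at least $c\eps\kappa$. Let $p$ be a unit vector in this subspace. At $s=0$, we have $\int\zeta T[v]\,dt\ge c\kappa^2$. By \eqref{flux} and \eqref{beam}, the derivative of this integral is $O(\eps\kappa^2)$. So, for small $\eps$,
\begin{equation}
\label{fluxlower}
\int\zeta T[v]\,dt\ge c\kappa^2\qquad(|s|\le8).
\end{equation}

The path $\Gamma$ separates the two ends of the strip $\R\times I$. Consider the component of $(\R\times I)\setminus\Gamma$ which contains $(-\infty,-2)\times I$, and let $\chi$ be its indicator function, mollified at the scale $1/\kappa$. On the support of $\zeta$, we have $\chi=1$ for $s\le-3$ and $\chi=0$ for $s\ge3$. Moreover $\nabla\chi$ is $O(\kappa)$ there, and vanishes at distance more than $1/\kappa$ from $\Gamma$. Let $\eta(s)$ be smooth and nondecreasing, equal to $0$ for $s\le-4$ and to $1$ for $s\ge-3$. Multiplying \eqref{flux}, written for $u$, by $\chi\eta\zeta$ and integrating, we find
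$$\int\eta'\zeta T[u]=-\int\chi\eta\big(2\zeta'u_su_t+\zeta\kappa^2q_su^2\big)-\int\eta\zeta\big(\chi_sT[u]+2\chi_tu_su_t\big).$$
By \eqref{beam}--\eqref{fluxlower}, the left-hand side is at least $(c-C\eps)\kappa^2$, and the first integral on the right is $O(\eps\kappa^2)$. By Caccioppoli's inequality at the scale $1/\kappa$, the last integral is $O(\kappa^3\|u\|_{L^2(\Gamma^+)}^2)$. Thus $\|u\|_{L^2(\Gamma^+)}\ge c\kappa^{-1/2}$, while $\|u\|_{L^2(Q_8)}\le C$. In particular, $p\mapsto u$ is injective.
\end{proof}

The number $\eps$ is now fixed. We finally need propagation of smallness at the scale of the wavelength.

\begin{lem}
\label{small}
For each $R\ge1$ there are $C$ and $\theta\in(0,1)$ with the following property. If $u$ is a solution in $B(x,2r)$, where $r\le R/\kappa$, and if $E\subset B(x,r)$ has measure at least $r^2/R$, then
$$\sup_{B(x,r)}|u|\le C\Big(\sup_E|u|\Big)^\theta\Big(\sup_{B(x,2r)}|u|\Big)^{1-\theta}.$$
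\end{lem}

\begin{proof}
Logunov and Malinnikova \cite[Theorem~2.1]{LM} prove this inequality, in any dimension, for uniformly elliptic equations $\dv(A\nabla U)=0$ with $A$ symmetric and Lipschitz. Apply it, after rescaling by $r$, to $U(x,x_3)=u(x)e^{\kappa x_3}$ for $|x_3|<2r$, with $A=\operatorname{diag}(1,1,q)$.
\end{proof}

\subsection{Lower bounds for the eigenfunctions}

We return to the setting of Theorem~\ref{thmvalue}, where $\lambda_n^2\asymp n$. When $\lambda=\lambda_n$ is simple, we write $\phi=\phi_n$ and
$$\Phi(x)=\max_{\overline B(x,1/\lambda)}|\phi|,\qquad G(x,y)=\sum_{j\ne n}\frac{\phi_j(x)\phi_j(y)}{\lambda_j^2-\lambda^2}.$$
The function $\Phi$ is continuous. It is positive because, by unique continuation, the zero set of $\phi$ has measure zero. We also denote by $G$ the operator with the symmetric kernel $G(x,y)$. We have
\begin{equation}
\label{green}
(\Delta+\lambda^2\rho)G(z,\cdot)=-\delta_z+\phi(z)\rho\phi.
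\end{equation}
If \eqref{gap} holds, elliptic regularity shows that
\begin{equation}
\label{moderate}
\|\phi\|_{C^1}+\|G\|_{L^2\to H^2}+\|G\|_{L^\infty\to C^1}+\sup_z\|G(z,\cdot)\|_{L^2\cap W^{1,1}}\le Cn^C.
\end{equation}
For the $W^{1,1}$ bound, note that by \eqref{green} $\Delta G(z,\cdot)$ is a measure of mass at most $Cn^C$.

The next lemma is the only further use of randomness.

\begin{lem}
\label{harnack}
Almost surely, there are $C,\theta>0$ such that for all $n$ and all $z\in M$,
$$\|G(z,\cdot)\phi\|_{L^1}\le Cn^C\Phi(z)^\theta,\qquad\|G(a,\cdot)\phi\|_{L^1}\le Cn^C|\phi(a)|^\theta.$$
\end{lem}

\begin{proof}
Let $A$ be a large number. For a small dyadic $h$, and for $n\le1/h$, $y\in Y_h$ and $z\in Y_h\cup\{a\}$, let $\mathcal B$ be the event that $\lambda_n^2$ is at distance at least $h$ from the other eigenvalues and
$$|\phi(z)|\le h^A,\qquad|G(\psi_{h,y}\phi)(z)|\ge h.$$
Freeze all the variables but $t=\omega_{h,y}$. As $t$ varies, $\rho$ changes by $O(h^{K-2})$, so $\lambda_n^2$ and its neighbors change by $O(h^{K-3})$. If $\mathcal B$ occurs for some $t$, the distance from $\lambda_n^2$ to its neighbors is therefore at least $h/2$ for all $t\in[0,1]$. We can then choose $\phi$ smooth in $t$. Differentiating its equation and its normalization, we find that $F(t)=\phi(z)$ satisfies
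$$F'(t)=h^K\Big(\lambda^2G(\psi_{h,y}\phi)(z)-\frac12\phi(z)\int\psi_{h,y}\phi^2\Big).$$
A second differentiation gives $|F''|\le h^{-C}$, with $C$ independent of $A$.

If $A$ is large, then $|F'|\ge ch^{K+1}$ on $\mathcal B$. Cut $[0,1]$ into at most $h^{-C}$ intervals on which $F'$ varies by less than half of this bound. In each interval which meets $\mathcal B$, the set $\{|F|\le h^A\}$ has length at most $Ch^{A-K-1}$. Hence $\PP(\mathcal B)\le h^{A-C}$. There are $O(h^{-5})$ triples $(n,y,z)$. So we can fix $A$ such that, almost surely, none of the events $\mathcal B$ occurs for small $h$.

Consider such a realization, for which \eqref{gap} also holds. Let $h\le C^{-1}n^{-C}$, with $C$ large, and let $z\in Y_h\cup\{a\}$ satisfy $|\phi(z)|\le h^A$. Then all the averages of $G(z,\cdot)\phi$ against the $\psi_{h,y}$ are smaller than $h$ in absolute value. Poincar\'e's inequality on the balls $B(y,2h)$, together with \eqref{moderate}, gives
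\begin{equation}
\label{L1}
\|G(z,\cdot)\phi\|_{L^1}\le Cn^Ch.
\end{equation}
If $z$ is any point with $\Phi(z)\le h^A$, we apply \eqref{L1} to the nearest $z'\in Y_h$. By \eqref{moderate}, $\|G(z,\cdot)-G(z',\cdot)\|_{L^1}\le Cn^Ch$, so \eqref{L1} holds for $z$ as well.

To conclude, take for $h$ the smallest dyadic number above $\Phi(z)^{1/A}$, or above $|\phi(a)|^{1/A}$. If $\phi(a)=0$, let $h\to0$ instead. If $h>C^{-1}n^{-C}$, the claim follows directly from \eqref{moderate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmvalue}]
Fix a density for which \eqref{gap} and Lemma~\ref{harnack} hold. If $\phi_n(a)=0$ for some $n$, then $G(a,\cdot)=0$ almost everywhere, which contradicts \eqref{green}. So only large values of $n$ matter.

\medskip\noindent{\bf Step 1. Charts.}
Each point of $M$ is the center of an isothermal chart onto $Q_{10}$, or onto $Q_{10}\cap\{x_2\ge0\}$ for a boundary point. In the second case, we extend the coefficients and $\Phi$ evenly in $x_2$, and we extend $\phi$ and $G(z,\cdot)$ oddly. We identify a point with its mirror image when we regard it as a point of $M$.

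By conformal invariance, $(\Delta+\lambda^2\rho)v\,d\mathrm{vol}=(\Delta_x+\kappa^2q)v\,dx$ in the chart, where $q(0)=1$ and $\kappa/\lambda$ is a constant. Since $\rho$ is Lipschitz, we obtain \eqref{P} by dilating the chart and modifying $q$ outside $Q_9$. We fix finitely many such charts whose squares $Q_{1/2}$ cover $M$. One of them is an interior chart centered at $a$.

For an admissible $v\in H^2$ with compact support in $Q_9$, \eqref{green} gives
\begin{equation}
\label{rep}
v(x)=-\int G(x,y)Pv(y)\,dy+\phi(x)\int_M\rho v\phi.
\end{equation}
Here and below, $dy$ is Lebesgue measure on the square, or on its upper half in the boundary case. Fix $R_0$ such that two points of $Q_8$ at Euclidean distance at most $10/\kappa$ are at distance at most $R_0/\lambda$ in $M$, in every chart.

\medskip\noindent{\bf Step 2. The Green function does not connect different levels.}
Let $z\in M$ and $\alpha>0$ satisfy $|\phi(z)|\le\alpha$ and $\|G(z,\cdot)\phi\|_{L^1}\le\alpha$. Let $y\in Q_1$ in some chart, with $z$ outside the Euclidean ball $B=B(y,4/\kappa)$. We claim that
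\begin{equation}
\label{dichotomy}
\min\{|G(z,y)|,\Phi(y)\}\le\lambda^C\alpha^\theta.
\end{equation}
We may assume $\alpha\le1$. Put $w=G(z,\cdot)$. By \eqref{green}, $|Pw|\le\lambda^C\alpha$ in $B$. The function $\widetilde w=w-\vR(1_BPw)$ is a solution in $B$, and $|\widetilde w-w|\le\lambda^C\alpha$. By \eqref{moderate} and interior regularity, $|\widetilde w|\le\lambda^C$ in $B(y,2/\kappa)$. Since $\int_B|\widetilde w\phi|\le\lambda^C\alpha$, we have $|\widetilde w\phi|\le\lambda^C\alpha$ on half of $B(y,1/\kappa)$. So one of the two solutions $\widetilde w$, $\phi$ is bounded by $\lambda^C\alpha^{1/2}$ on a quarter of this ball. Lemma~\ref{small}, applied to that solution, gives \eqref{dichotomy}.

Lemma~\ref{small}, Lemma~\ref{harnack} and \eqref{dichotomy} now provide $C_0$ and $\theta_0\in(0,1)$ such that
\begin{align*}
\Phi(y)&\le\lambda^{C_0}\Phi(z)^{\theta_0}&&\text{if }\operatorname{dist}(y,z)\le R_0/\lambda,\\
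\min\{|G(z,y)|,\Phi(y)\}&\le\lambda^{C_0}\Phi(z)^{\theta_0}&&\text{otherwise.}
\end{align*}
Fix $b>(1+C_0)/\theta_0$, and define the \emph{level} $\ell$ by
$$L(x)=\max\Big\{1,-\frac{\log\Phi(x)}{\log\lambda}\Big\},\qquad\ell(x)=\log_bL(x).$$
The inequality $\Phi(y)\le\lambda^{C_0}\Phi(z)^{\theta_0}$ implies $L(z)<bL(y)$. Using the symmetry of $G$, we deduce that
\begin{align}
\label{slow}
&|\ell(y)-\ell(z)|<1&&\text{if }\operatorname{dist}(y,z)\le R_0/\lambda,\\
\label{decouple}
&|G(z,y)|\le\lambda^{C_0-\theta_0\max\{L(y),L(z)\}}&&\text{if }|\ell(y)-\ell(z)|\ge1.
\end{align}
The function $\ell$ is continuous. Its minimum is $0$, because $\max|\phi|\ge c$.

\medskip\noindent{\bf Step 3. Each high level contains a long path.}
In Steps~3 and~4 we prove that $\max\ell$ is bounded independently of $n$. Suppose that $m=\frac12\max\ell\to\infty$ along a subsequence. Call a quantity \emph{negligible} if it is $O(\lambda^{-N})$ for all $N$ along this subsequence. Uniformly for $\ell(x)\ge m$, the value $\phi(x)$ is negligible, and so is $G(x,y)$ if $|\ell(x)-\ell(y)|\ge1$.

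Fix an integer $D$. As $M$ is connected, $\ell$ takes each of the values $m+20,m+40,\dots$ up to $2m$. For large $n$, at least $D$ of these values, say $m_1,\dots,m_D$, are taken in the square $Q_{1/2}$ of a single chart. We work in this chart. Moving the corresponding points by at most $1/\kappa$, we get $x^1,\dots,x^D\in Q_1$ which satisfy the hypothesis of Lemma~\ref{lower}(1), with $|\ell(x^j)-m_j|<1$.

Let $O_j$ be the connected component of $\{x\in Q_3:|\ell(x)-m_j|<4\}$ which contains $x^j$. We claim that $O_j\not\subset Q_2$. Otherwise $|\ell-m_j|=4$ on $\partial O_j$. Let $\chi$ be the indicator function of $O_j$, mollified at the scale $1/\kappa$; in the boundary case, we first replace $O_j$ by its union with its mirror image. By \eqref{slow}, $\chi(x^j)=1$, and $|\ell-\ell(x^j)|\ge2$ on the support of $\nabla\chi$. Let $u$ be given by Lemma~\ref{lower}(1) for $x=x^j$. Then $P(\chi u)$ vanishes outside the support of $\nabla\chi$, and its norm is at most $\lambda^C$. In \eqref{rep}, with $v=\chi u$ and $x=x^j$, the left-hand side is $1$ and the right-hand side is negligible. This proves the claim.

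Consequently there is a path $\Gamma_j\subset O_j\cap\overline{Q_2}$ from $x^j$ to $\partial Q_2$. On $\Gamma_j^+$, we have $|\ell-m_j|<5$. Let $\mathcal W_j$ be the space associated with $\Gamma_j$ by Lemma~\ref{lower}(2).

\medskip\noindent{\bf Step 4. There are too many solutions.}
Let $u_j\in\mathcal W_j$, $1\le j\le D$, with $\max_j\|u_j\|_{L^2(Q_8)}=1$. We construct one solution which is close to $u_j$ on $\Gamma_j^+$ for every $j$. Take $\chi\in C_c^\infty(Q_6)$, even in $x_2$ and equal to $1$ on $Q_5$. The sets $B_j=\{|\ell-m_j|<10\}$ are disjoint. Put
$$f_j=-P(\chi u_j),\qquad f=\sum_{j=1}^D1_{B_j}f_j,\qquad v(x)=\int G(x,y)f(y)\,dy.$$
In the boundary case, $v$ is extended oddly. We have $\|f_j\|\le C\kappa$, and $f=0$ on $Q_5$. By \eqref{rep}, for $x\in\Gamma_j^+$,
$$v(x)-u_j(x)=\int G(x,y)(f-f_j)(y)\,dy-\phi(x)\int_M\rho\chi u_j\phi.$$
This is negligible, because $f-f_j$ vanishes on $B_j$. On $Q_5$, \eqref{green} gives $|Pv|\le\lambda^C|\int f\phi\,dy|$. This too is negligible, because $\phi$ is negligible on each $B_j$.

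So $\widetilde v=v-\vR(1_{Q_5}Pv)$ is a solution in $Q_5$ which differs negligibly from $v$. By Lemma~\ref{lower}(2) and \eqref{moderate}, for large $n$,
$$\|\widetilde v\|_{L^2(Q_3)}\ge c\kappa^{-1/2},\qquad\|\widetilde v\|_{L^2(Q_4)}\le D\lambda^C,$$
where $c$ and $C$ do not depend on $D$. The linear map $(u_1,\dots,u_D)\mapsto\widetilde v|_{Q_4}$ is therefore injective. For large $n$, its range satisfies the hypothesis of Lemma~\ref{upper}, with an exponent $N$ independent of $D$. Hence $Dc\eps\kappa\le C_N\kappa$, which is false if $D$ was chosen large enough.

Thus $\max\ell$ is bounded. In other words, there is $N_0$ such that for large $n$,
\begin{equation}
\label{everywhere}
\forall x\in M,\quad\Phi(x)\ge\lambda^{-N_0}.
\end{equation}

\noindent{\bf Step 5. Conclusion.}
If \eqref{value} fails for all $c$ and $N$, then $\phi(a)$ is negligible along a subsequence. Work in the chart centered at $a$. Let $u$ be given by Lemma~\ref{lower}(1) for $x=0$. Let $\chi$ be a cutoff function at the scale $1/\kappa$, equal to $1$ on $B(0,5/\kappa)$ and supported in $B(0,6/\kappa)$. Formula \eqref{rep} for $v=\chi u$ shows that $|G(a,y)|\ge\lambda^{-C}$ at some point $y$ with $5\le\kappa|y|\le6$. By Lemma~\ref{harnack}, we may apply \eqref{dichotomy} with $z=a$ and a negligible $\alpha$. It follows that $\Phi(y)$ is negligible, contrary to \eqref{everywhere}.
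\end{proof}

\section{Optimality}
\label{sec3}

We now explain why the form of the two theorems is the natural one. In Theorem~\ref{thmvalue}, the point is chosen before the density. By Fubini's theorem, almost every density satisfies \eqref{value} at almost every point. It can never do so at every point, since each surface has its own analogue of the Liouville numbers.

\begin{prop}
\label{liouville}
Let $\rho\in\vU$ and let $(\eps_n)$ be any positive sequence. The points $a$ such that $|\phi_n(a)|<\eps_n$ for infinitely many $n$ form a dense $G_\delta$ subset of $M$.
\end{prop}

\begin{proof}
An interior ball contains a zero of $\phi_n$ as soon as $\lambda_n^2$ exceeds its first Dirichlet eigenvalue with weight $\rho$. So each open set $\bigcup_{n\ge m}\{|\phi_n|<\eps_n\}$ is dense, and Baire's theorem applies.
\end{proof}

\begin{rmk}
\label{smooth}
Finite smoothness matters. Let $d=2$ and $\rho\in C^\infty(M)$. Assume that the metric $\rho g$ has an interior elliptic closed geodesic whose rotation angle is an irrational multiple of $\pi$. For every $N$, Ralston \cite{Ra} constructs $s_j\to\infty$ and normalized complex functions $v_j$ with $\|(\rho^{-1}\Delta+s_j^2)v_j\|=O(s_j^{-N})$, which concentrate on the oriented geodesic. The conjugates $\overline{v_j}$ travel in the opposite direction, so they are asymptotically orthogonal to the $v_j$. There are thus two eigenvalues within $O(s_j^{-N})$ of $s_j^2$, and \eqref{gap} fails for every exponent.
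\end{rmk}

\begin{rmk}
Our proof gives $N(d,k)\le C_dk$ in Theorem~\ref{thmgap}, and linear growth in $k$ cannot be avoided in general. On the circle, the Liouville transformation reduces (D) to Hill's equation with a $C^{k-2}$ potential. Its periodic eigenvalues come in pairs at distance $O(n^{C-k})$, with $C$ absolute \cite{Ho}.
\end{rmk}

\section{Application to the stabilization of a plate with one damper}
\label{sec4}

\subsection{The method}

We use the framework of \cite{AT2}. Let $A$ be a positive self-adjoint operator with compact inverse on a complex Hilbert space $H$. Denote its eigenvalues by $s_n^2$ and its orthonormal eigenvectors by $\phi_n$, and assume that $s_n\asymp n^r$ for some $r>0$. Let $V=D(A^{1/2})$, and let $B^\star$ be a bounded operator from $V$ to a Hilbert space $U$, with adjoint $B:U\to V^\star$. The equation
\begin{equation}
\label{second}
u_{tt}+Au+BB^\star u_t=0
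\end{equation}
defines a contraction semigroup on $V\times H$, whose generator is
$$\vA(u,v)=(v,-Au-BB^\star v),\qquad D(\vA)=\{(u,v)\in V\times V:Au+BB^\star v\in H\}.$$
We give $D(\vA)$ the graph norm. The energy is $E(t)=\frac12\|(u,u_t)\|_{V\times H}^2$. We call \eqref{second} \emph{polynomially stable} if \eqref{decay} holds, for some $C,\alpha>0$ and all data in $D(\vA)$. By \cite{BD,BT}, this happens if and only if $(is-\vA)^{-1}$ exists for all real $s$ and its norm grows at most polynomially.

Since there is no uniform gap, we estimate this resolvent directly instead of using Ingham's inequality. The argument is a simple case of the wavepacket method of \cite{CPSST}. Set
$$\delta(s)=\min_{s_n\le2|s|+s_1}\min\big\{1,\;s_{n+1}^2-s_n^2,\;\|B^\star\phi_n\|_U\big\}.$$

\begin{prop}
\label{abstract}
If $\delta(s)>0$ for all real $s$, then $is-\vA$ is invertible and
\begin{equation}
\label{resolvent}
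\|(is-\vA)^{-1}\|_{\mathcal L(V\times H)}\le C(1+|s|)^{10}\delta(s)^{-4}.
\end{equation}
In particular, \eqref{second} is polynomially stable if $s_{n+1}^2-s_n^2$ and $\|B^\star\phi_n\|_U$ are both at least $cn^{-N}$ for some $c,N>0$. If $U=\mathbb C$, the converse is also true.
\end{prop}

\begin{proof}
Since $\vA$ is invertible, we may assume $|s|\ge c$. The equation $(is-\vA)(u,v)=(f_1,f_2)$ is equivalent to $v=isu-f_1$ and
$$(A-s^2+isBB^\star)u=f,\qquad f=f_2+(is+BB^\star)f_1.$$
By the Lax--Milgram lemma and compactness, this operator from $V$ to $V^\star$ is Fredholm of index zero. So it suffices to estimate $u$. Testing with $u$ and taking imaginary parts gives
\begin{equation}
\label{dissipation}
|s|\|B^\star u\|_U^2\le\|f\|_{V^\star}\|u\|_V.
\end{equation}
Let $s_n^2$ be the eigenvalue nearest to $s^2$, and write $\delta=\delta(s)$. Then $s_n\le2|s|+s_1$, and $|s_j^2-s^2|\ge\delta/2$ for $j\ne n$. Decomposing $u=z\phi_n+u^\perp$, we obtain
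$$\|u^\perp\|_V\le Cs^2\delta^{-1}\big(\|f\|_{V^\star}+|s|\|B^\star u\|_U\big),\qquad\delta|z|\le\|B^\star u\|_U+C\|u^\perp\|_V.$$
Thus $\|u\|_V\le Cs^4\delta^{-2}(\|f\|_{V^\star}+\|B^\star u\|_U)$. With \eqref{dissipation}, this gives $\|u\|_V\le Cs^8\delta^{-4}\|f\|_{V^\star}$, and \eqref{resolvent} follows.

Conversely, assume polynomial stability and $U=\mathbb C$. If $w\in D(A)$ and $B^\star w=0$, then $(is-\vA)(w,isw)=(0,(A-s^2)w)$. Hence $\|w\|_H\le Cn^C\|(A-s_n^2)w\|_H$ for all $n$. In particular $B^\star\phi_1\ne0$. Taking $w\neq0$ in the span of $\phi_n$ and $\phi_{n+1}$ gives the lower bound for $s_{n+1}^2-s_n^2$. Taking $w=\phi_n-(B^\star\phi_n/B^\star\phi_1)\phi_1$, for $n\ge2$, gives the lower bound for $|B^\star\phi_n|$.
\end{proof}

\subsection{Notation for the plate equation}

Let $(M,g)$ be a smooth compact connected surface with nonempty boundary, and let $\rho\in C^k(M)$ be positive. Equation \eqref{plate} is \eqref{second} with
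$$H=L^2(M,\rho\,d\mathrm{vol}),\qquad V=H^2(M)\cap H^1_0(M),\qquad A^{1/2}=-\rho^{-1}\Delta,\qquad B^\star u=u(a).$$
The operator $B^\star$ is bounded because $H^2(M)\subset C(M)$. Here $s_n=\lambda_n^2\asymp n$. By Proposition~\ref{abstract}, polynomial stability is equivalent to \eqref{gap} and \eqref{value}.

\subsection{New results}

\begin{thm}
\label{thmplate}
Let $k\ge1$.
\begin{enumerate}
\item Let $a$ be any interior point of $M$. For almost every positive $\rho\in C^k(M)$, there exist $C,\alpha>0$ such that all solutions of \eqref{plate} with data in $D(\vA)$ satisfy \eqref{decay}.
\item For almost every positive $\rho\in C^k(M)$, the same conclusion holds at almost every point $a\in M$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from Theorems~\ref{thmgap} and~\ref{thmvalue} and Proposition~\ref{abstract}. The pairs $(\rho,a)$ which satisfy \eqref{gap} and \eqref{value} for some $c,N$ form a Borel set, and the variable \eqref{xi} does not depend on $a$. So the second assertion follows from Fubini's theorem.
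\end{proof}

\begin{rmk}
In particular, for any given point, an arbitrarily $C^k$-small conformal change of the metric makes the plate polynomially stable. This applies even to the disk, for which no single damper gives convergence to zero, because of the double eigenvalues.

In the other direction, Propositions~\ref{liouville} and~\ref{abstract} show that for every $\rho$, polynomial stability fails on a residual set of points. For the smooth metrics of Remark~\ref{smooth}, it fails at every point.
\end{rmk}

\section{Other applications}
\label{sec5}

\subsection{Plates and membranes damped by a measure}

Let $M$ be as in Section~\ref{sec4}, and let $\mu$ be a nonzero finite positive Borel measure on its interior. We consider the hinged plate and the fixed membrane
\begin{align}
\label{platemu}
\rho u_{tt}+\Delta(\rho^{-1}\Delta u)+u_t\,\mu&=0,\\
\label{wavemu}
\rho u_{tt}-\Delta u+u_t\,\mu&=0.
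\end{align}
Both have the form \eqref{second}, where $B^\star$ is the restriction map into $U=L^2(\mu)$. For \eqref{wavemu}, we have $V=H^1_0(M)$, and we assume that this map is bounded on $V$. This is the case when $\mu$ is the length measure on a compact $C^1$ arc, the situation considered in \cite{JTZ}.

\begin{thm}
\label{thmmu}
Let $k\ge1$ and let $\mu$ be as above. For almost every positive $\rho\in C^k(M)$, equations \eqref{platemu} and \eqref{wavemu} are polynomially stable.
\end{thm}

\begin{proof}
By Theorem~\ref{thmvalue} and Fubini's theorem, almost every $\rho$ satisfies \eqref{value} at $\mu$-almost every $a$, with constants depending on $a$. So there are $c$ and $N$ for which \eqref{value} holds on a set of positive $\mu$-measure. Hence $\|\phi_n\|_{L^2(\mu)}\ge c'n^{-N}$. We conclude by Theorem~\ref{thmgap} and Proposition~\ref{abstract}.
\end{proof}

The arc may be as short as one likes, and there may be stable closed geodesics which never meet it.

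\subsection{Homogeneous plates of almost any shape}

We finally take $\rho=1$ and let the domain vary. In the setting (S), with $d\in\{2,3\}$ and $\Omega'=\Theta(\Omega)$, consider
\begin{equation}
\label{flat}
u_{tt}+\Delta^2u+u_t(t,a)\delta_a=0\ \text{ in }\Omega',\qquad u=\Delta u=0\ \text{ on }\partial\Omega'.
\end{equation}

\begin{thm}
\label{thmshape}
Let $k\ge2$. For almost every embedding $\Theta\in C^k(\overline\Omega;\R^d)$ and almost every $a\in\Omega'$, there is $C>0$ such that all solutions of \eqref{flat} with data in $D(\vA)$ satisfy
$$\forall t\ge3,\quad E(t)\le C\Big(\frac{\log\log t}{\log t}\Big)^4\|(u^0,u^1)\|_{D(\vA)}^2.$$
\end{thm}

\begin{proof}
Fix $\Theta$ satisfying \eqref{gap}, and let $Q$ be a small cube well inside $\Omega'$. The Lebeau--Robbiano spectral inequality, valid on $C^1$ domains \cite[Theorem~3]{AEWZ}, gives $\sup_Q|\phi_n|\ge ce^{-C\lambda_n}$. So the harmonic function $U=\phi_n(x)e^{\lambda_nx_{d+1}}$ has a doubling index $\mathsf N\le C\lambda_n$ on a cube $Q'=Q\times I$. The Remez inequality of \cite[Lemma~4.2]{LM} states that
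$$\sup_{Q'}|U|\le C\big(C|Q'|/|E|\big)^{C\mathsf N}\sup_E|U|\qquad(E\subset Q',\ |E|>0).$$
It follows that the set $\{x\in Q:|\phi_n(x)|\le e^{-C\lambda_n\log n}\}$ has measure at most $n^{-2}$ for $n\ge2$, if $C$ is large. The nodal sets have measure zero. By the Borel--Cantelli lemma, $|\phi_n(a)|\ge ce^{-C\lambda_n\log n}$ for all $n$, at almost every $a\in\Omega'$.

Since $s_n=\lambda_n^2$, inequalities \eqref{gap} and \eqref{resolvent} bound the resolvent by $\mathsf M(|s|)$, where $\mathsf M(s)=C\exp(C\sqrt s\log(2+s))$. The theorem of Batty and Duyckaerts \cite{BD} gives, for large $t$,
$$\|e^{t\vA}\vA^{-1}\|_{\mathcal L(V\times H)}\le\frac C{\mathsf M_{\log}^{-1}(t/C)},\qquad\mathsf M_{\log}(s)=\mathsf M(s)\big(\log(1+\mathsf M(s))+\log(1+s)\big).$$
Here $\mathsf M_{\log}^{-1}(t/C)\ge c(\log t/\log\log t)^2$, and the result follows by squaring.
\end{proof}

\begin{rmk}
We do not know whether \eqref{value} holds for almost every shape. By Theorem~\ref{thmgap} and Proposition~\ref{abstract}, this is all that is missing for a polynomial rate in Theorem~\ref{thmshape}.
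\end{rmk}

\end{document}
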